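\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Efficient One-Round Reconstruction of Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graph reconstruction in the congested clique. Each of $n$ nodes knows its own neighbors in a graph $G$ and broadcasts one short message. Every node must then output all of $G$ if it belongs to a given class, and reject otherwise. Montealegre, Perez-Salazar, Rapaport and Todinca showed that $O(\log n)$ bits per node suffice for every hereditary class with $2^{O(n\log n)}$ graphs. Their decoder searches through the whole class. Polynomial-time decoders were known only for special classes, such as graphs of bounded degeneracy and cographs.

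We determine when polylogarithmic messages and polynomial time can be achieved together. A hereditary class with $2^{O(n\log n)}$ graphs has such a public-coin protocol \emph{if and only if} it can be recognized in randomized polynomial time, and then $O(\log^6 n)$ bits per node suffice. This covers interval, permutation and circle graphs. For every hereditary class with at most $n!\,2^{O(n)}$ graphs, we reconstruct members of the class in polynomial time from the optimal $O(\log n)$ bits per node, without a recognition algorithm. We also show that for general classes the recognition algorithm cannot be dispensed with.

Our main tool turns a recognition algorithm into a predictor for unknown edges. It plants false edges in a known part of the graph until the class leaves a new vertex almost no freedom.
\end{abstract}

\section{Introduction}

In the graph reconstruction problem, a graph $G$ on the vertex set $[n]$ is distributed among $n$ nodes, and node $v$ knows only its neighborhood $N(v)$. All nodes speak once, simultaneously, and afterwards everybody should know $G$. For arbitrary graphs this needs $\Omega(n)$ bits per node. If $G$ comes from a class $\cG$ with $|\cG_n|$ graphs on $[n]$, then counting only gives the lower bound $\Omega(\log|\cG_n|/n)$. This is $\Omega(\log n)$ for planar graphs, interval graphs and many other familiar classes. There are two goals: the messages should be about this short, and the nodes should run in polynomial time.

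Both goals have been met for some classes that can be taken apart one vertex at a time. Becker et al.\ \cite{BMNRST} gave a deterministic protocol with $O(\log n)$-bit messages for graphs of bounded degeneracy, which repeatedly removes a vertex of low degree. Kari et al.\ \cite{KMRS} gave a public-coin protocol with $O(\log n)$-bit messages for cographs, which repeatedly merges two twins.

For message length alone there is a general answer. Montealegre et al.\ \cite{MPRT} proved that $O(\max_{j\le n}\log|\cG_j|/j+\log n)$ bits suffice for every class closed under taking induced subgraphs. Each node sends a fingerprint of its neighborhood, and the decoder looks for a graph in $\cG_n$ that matches all the fingerprints. For interval graphs this search runs over $2^{\Theta(n\log n)}$ candidates. This leaves the following problem.

\medskip
\noindent\textbf{Question:} \emph{Which hereditary classes can be reconstructed in one round with short messages and polynomial local computation?}

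\subsection{The Model of One-Round Reconstruction}

A \emph{class} is a set of graphs closed under isomorphism. It is \emph{hereditary} if it is closed under taking induced subgraphs. We call it \emph{factorial} if $|\cG_n|\le 2^{O(n\log n)}$, and \emph{small} if $|\cG_n|\le n!\,2^{O(n)}$.

In a one-round protocol with \emph{bandwidth} $b$, node $v$ broadcasts $b$ bits computed from $n$, $v$, $N(v)$ and public random coins. Each node then computes its output. The graph does not depend on the coins. The protocol is \emph{efficient} if both computations are done by uniform algorithms in time $\poly(n)$.

\begin{definition}[Reconstruction \cite{MPRT}]
A protocol solves \emph{weak reconstruction} for $\cG$ if, for every $G\in\cG$, all nodes output $G$ with probability at least $2/3$. It solves \emph{strong reconstruction} if in addition, for every $G\notin\cG$, all nodes reject with probability at least $2/3$.
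\end{definition}

\begin{remark}\label{rem:bpp}
One machine can simulate all $n$ nodes. So if $\cG$ has an efficient strong reconstruction protocol, of any bandwidth, then membership in $\cG$ is in $\mathsf{BPP}$.
\end{remark}

\paragraph{Related previous works.}
Efficient reconstruction is also used in graph streaming. Lokshtanov et al.\ \cite{LMPRSZ} use it to design parameterized semi-streaming algorithms, and they reconstruct proper interval graphs in $O(\log^2 n)$ passes.

Our decoder has to predict unknown edges, which is a learning problem. Daskalakis and Golowich \cite{DG} showed how to learn efficiently from an oracle that says whether a \emph{partial} labeling is consistent with some concept. For graphs, such an oracle would solve the sandwich problem, which is $\mathsf{NP}$-complete already for interval and permutation graphs \cite{GKS}. A recognition algorithm only answers questions about completely specified graphs, and this is all that we use.

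\subsection{Our Results}

We first show that the size of a class does not by itself guarantee an efficient protocol, even for weak reconstruction.

\begin{theorem}\label{thm:neg}
For every $\eps\in(0,1)$ there is a hereditary factorial class that has no efficient weak reconstruction protocol with bandwidth $n^{1-\eps}$.
\end{theorem}

Our main theorem says that the ability to recognize the class is enough.

\begin{theorem}\label{thm:main}
Let $\cG$ be a hereditary class, and let $h\ge\log n$ be an integer, known to the nodes, such that $|\cG_j|\le 2^{hj}$ for all $j\le n$. There is a one-round strong reconstruction protocol for $\cG$ with bandwidth $O(h^2\log^4 n)$ and error probability at most $1/n$. Given an oracle for membership in $\cG$, it runs in time $2^{4h}\poly(n)$. The messages are linear over $\F_2$ and depend on $\cG$ only through $h$.
\end{theorem}

For a factorial class we can take $h=O(\log n)$. This answers the question for strong reconstruction of factorial classes with polylogarithmic bandwidth.

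\begin{corollary}\label{cor:iff}
For a hereditary factorial class $\cG$, the following are equivalent.
\begin{enumerate}
\item Membership in $\cG$ is in $\mathsf{BPP}$.
\item $\cG$ has an efficient strong reconstruction protocol.
\item $\cG$ has an efficient strong reconstruction protocol with bandwidth $O(\log^6 n)$.
\end{enumerate}
\end{corollary}

Interval, permutation, circle and circular-arc graphs are factorial and can be recognized in polynomial time (see \cite{Spinrad}), so the corollary applies to them. For none of these do we know an earlier efficient one-round protocol with polylogarithmic bandwidth. The corollary also applies to every factorial class defined by finitely many forbidden induced subgraphs. Since the messages are linear, we get a streaming algorithm as well.

\begin{corollary}\label{cor:stream}
Let $\cG$ be a hereditary factorial class in $\mathsf{BPP}$. In one pass over a stream of edge insertions and deletions, one can maintain $O(n\log^6 n)$ bits from which a polynomial-time algorithm outputs the final graph if it is in $\cG$, and rejects otherwise. The error probability is $O(1/n)$.
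\end{corollary}

The bandwidth in Corollary~\ref{cor:iff} exceeds that of the exponential-time protocol by a factor $O(\log^5 n)$. For small classes we remove this factor, and we need no recognition algorithm.

\begin{theorem}\label{thm:small}
Every hereditary small class has an efficient weak reconstruction protocol with bandwidth $O(\log n)$ and error probability at most $1/n$.
\end{theorem}

This is optimal whenever $|\cG_n|=2^{\Omega(n\log n)}$. It covers all classes of bounded twin-width \cite{BGKTW}, and hence all classes of bounded clique-width.

\subsection{Technique Overview}

We describe the proof of Theorem~\ref{thm:main} for a factorial class.

\paragraph{Predicting one edge.}
Suppose we know the adjacency of a vertex $v$ to a set $U$ of $k$ vertices, except to one random $u\in U$. We can try both values of the missing bit and run the recognition algorithm. Usually this is not decisive. In the class of forests, for example, any one edge can be added to an empty graph.

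So consider all rows $r\in\bit^U$ that the class allows for $v$, as a subgraph of the hypercube. Call $v$ \emph{pinned} if its true row lies in a connected component of polynomial size. Then we can explore the component and orient its edges with out-degree $O(\log n)$. Following the orientation predicts the missing bit with error $O(\log n/k)$. This is the one-inclusion predictor of Haussler, Littlestone and Warmuth \cite{HLW}.

\paragraph{Forging rows.}
To make vertices pinned, we use up the freedom that the class has. We take a list of known vertices $w_1,\dots,w_m$ and go through it from the end. If the current vertex is pinned, we discard it. If it is not, we keep it and replace its row by a random allowed row. Each such forgery adds more entropy than a factorial class has per vertex, so with high probability fewer than $k$ forgeries happen.

The forged graph is false, and it could be incompatible with the true row of a new vertex. We rule this out by reading the list in the opposite direction. Fix the record of all forgeries. Whether $w_t$ is pinned then depends only on $w_1,\dots,w_t$, and $w_t$ is a fresh random vertex given its predecessors. So it is very unlikely that the $w_t$ keep being pinned while many other vertices are not. There are only $2^{O(k\log n)}$ records, so we can take a union bound, as in Occam's razor \cite{BEHW}.

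\paragraph{From prediction to reconstruction.}
The predictor makes polylogarithmically many mistakes on half of the rows, provided we know all pairs that touch a random third of the vertices. A short checksum corrects these rows. We remove them and repeat on the remaining vertices, as in \cite{BMNRST}. This lets us glue two known induced subgraphs with a large random overlap. Finally we place the vertices randomly on a line and glue longer and longer intervals. Sending one checksum per level, to be decoded against a prediction that only the receiver can form, is familiar from document exchange \cite{IMS,CL}.

\section{Discussion and Open Problems}

Our results leave the following questions open.

\begin{description}
\item[Question 1:] Can the bandwidth in Corollary~\ref{cor:iff} be reduced to $O(\log n)$? We do not know this even for interval graphs.
\item[Question 2:] Can public coins be avoided? The exponential-time protocol of \cite{MPRT} needs only private coins.
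\item[Question 3:] Can the factor $2^{4h}$ in the running time be replaced by $\poly(h)$? For classes with $2^{O(n\log^2 n)}$ graphs our decoder takes quasi-polynomial time.
\item[Question 4:] Which classes that are hard to recognize have efficient weak reconstruction with polylogarithmic bandwidth? Unit disk graphs are a natural test case.
\end{description}

\section*{Paper Organization}

Section~\ref{sec:prelim} collects the tools we need. Section~\ref{sec:neg} proves the negative result. Section~\ref{sec:general} gives the protocol for general hereditary classes, and Section~\ref{sec:small} gives the protocol for small classes.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We assume $n\ge 200$, since otherwise the nodes can send their whole neighborhoods. We let algorithms toss coins with rational biases, which fair coins simulate with exponentially small error.

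\subsection{Checksums}

\begin{theorem}[Syndrome decoding of BCH codes, see \cite{MS}]\label{thm:bch}
For all $n,s$ there is an explicit linear map $\sigma:\F_2^n\to\F_2^{O(s\log n)}$ that is injective on vectors of weight at most $s$. Given $z$, one can find in polynomial time the vector $e$ of weight at most $s$ with $\sigma(e)=z$, or report that there is none.
\end{theorem}

A \emph{fingerprint matrix} is a uniformly random matrix $F$ over $\F_2$ with $\lceil 6\log n\rceil$ rows and $n$ columns. For fixed $x\ne y$ we have $\Pr[Fx=Fy]\le n^{-6}$.

\subsection{Subgraphs of the hypercube}

We view a set $C\subseteq\bit^U$ as a graph in which two strings are adjacent if they differ in one coordinate. The following fact is standard.

\begin{lemma}\label{lem:orient}
A deterministic polynomial-time algorithm, given the set $C$, orients its edges so that every out-degree is at most $\log|C|$.
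\end{lemma}

\begin{proof}
A nonempty subgraph of the hypercube with minimum degree $d\ge1$ has at least $2^d$ vertices. Indeed, split it along a coordinate on which it is not constant, and apply induction to the two halves, which have minimum degree at least $d-1$. So every nonempty subset of $C$ has a vertex of degree at most $\log|C|$. Repeatedly take the lexicographically first such vertex, orient its remaining edges away from it, and delete it.
\end{proof}

\subsection{Small classes}

A class has \emph{linear neighborhood complexity} if there is a constant $c$ such that $|\{N(v)\cap A: v\in V(G)\}|\le c|A|$ for all its graphs $G$ and all nonempty $A\subseteq V(G)$. Distinct vertices $u,v$ are \emph{$d$-twins} if $|(N(u)\triangle N(v))\setminus\{u,v\}|\le d$.

\begin{theorem}[\cite{SZZ}]\label{thm:szz}
Every hereditary small class has linear neighborhood complexity.
\end{theorem}

\begin{theorem}[Consequence of \cite{Haussler}, see {\cite[Theorem 33]{BDPST}}]\label{thm:twins}
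For every class of linear neighborhood complexity there is a constant $d$ such that each of its graphs with at least two vertices has a pair of $d$-twins.
\end{theorem}

\section{Negative Result}\label{sec:neg}

We take the hereditary closure of a sequence of sparse random graphs, as Hatami and Hatami \cite{HH} do for labeling schemes.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
List all efficient protocols as $\Pi_1,\Pi_2,\dots$. Suppose a protocol has bandwidth at most $n^{1-\eps}$ on $n$ nodes. For fixed coins, node $1$ has at most $2^{n^{2-\eps}+n}$ possible outputs. So at most $2^{n^{2-\eps}+n+1}$ graphs are reconstructed with probability at least $1/2$.

Let $p=n^{-\eps/2}$ and $D=\lceil 8/\eps\rceil$, and consider the random graph $G(n,p)$ for large $n$. Each particular graph has probability at most $(1-p)^{\binom n2}=2^{-\Omega(n^{2-\eps/2})}$. So with probability $1-o(1)$, every protocol among $\Pi_1,\dots,\Pi_n$ with bandwidth at most $n^{1-\eps}$ succeeds on it with probability less than $1/2$. Moreover, for $k\le n^{\eps/4}$, the probability that some $k$ vertices span at least $Dk$ edges is at most
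\[
n^k\binom{\binom k2}{Dk}p^{Dk}\le n^k(kp)^{Dk}\le n^{-k}.
\]
These bounds sum to $o(1)$. So for every large $n$ we can fix a graph $G_n$ that defeats these protocols and has no such dense set.

Let $\cG$ consist of all graphs isomorphic to an induced subgraph of some $G_n$. It is hereditary, and every efficient protocol with bandwidth $n^{1-\eps}$ fails on $G_n$ for all large $n$. A member of $\cG_k$ either has fewer than $Dk$ edges, or is given by some $n<k^{4/\eps}$ and a map $[k]\to[n]$. Hence $|\cG_k|\le (k^2+1)^{Dk}+k^{4(k+1)/\eps}$, and $\cG$ is factorial.
\end{proof}

\section{Reconstruction in the General Setting}\label{sec:general}

Throughout this section $\cG$ and $h$ are as in Theorem~\ref{thm:main}, and $L=2^{4h}$. Note that $n\le 2^h$. We assume that the input $G$ is in $\cG_n$ until the proof of that theorem.

\subsection{Key components}

Fix an integer $k\ge1$, let $m=60000kh$, and let $U$ be a set of $k$ vertices. The \emph{true row} of a vertex $v\notin U$ is the indicator vector $x_v\in\bit^U$ of $N(v)\cap U$.

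\begin{definition}
A \emph{context} is a pair $(\phi,R)$, where $\phi:S\to\bit^U$ is a map and $U,S,R$ are disjoint sets of vertices. Its graph is obtained from $G[U\cup S\cup R]$ by replacing the row of every $w\in S$ by $\phi(w)$. Only pairs between $S$ and $U$ are changed. The context is \emph{valid} if its graph is in $\cG$.

For $v\notin U\cup S\cup R$, let
\[
\cV(\phi,R,v)=\{r\in\bit^U:\ (\phi\cup\{v\mapsto r\},R)\text{ is valid}\}.
\]
We say that $v$ is \emph{pinned} by $(\phi,R)$ if $x_v\in\cV(\phi,R,v)$ and the connected component of $x_v$ in $\cV(\phi,R,v)$ has fewer than $L$ elements. Otherwise $v$ is \emph{unpinned}.
\end{definition}

\begin{construction}[Forging]\label{con:forge}
The input is the set $U$, distinct vertices $w_1,\dots,w_m\notin U$, and the subgraph of $G$ induced on all of these. Let $R_t=\{w_1,\dots,w_{t-1}\}$, and let $\phi_m$ be the empty map.
\begin{enumerate}
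\item For $t=m,m-1,\dots,1$, run a breadth-first search in $\cV(\phi_t,R_t,w_t)$ from $x_{w_t}$, stopping if $L$ elements are found.
\begin{enumerate}
\item If fewer than $L$ are found, let $\phi_{t-1}=\phi_t$.
\item Otherwise pick one of the $L$ elements $r$ uniformly at random, and let $\phi_{t-1}=\phi_t\cup\{w_t\mapsto r\}$. We call $t$ a \emph{forging step}.
\end{enumerate}
\item Output $(\phi_t,R_t)$ for a uniformly random $t\in[m]$.
\end{enumerate}
\end{construction}

We write $S_t$ for the domain of $\phi_t$. At the start of step $t$, the context $(\phi_t,R_t\cup\{w_t\})$ is valid. For $t=m$ this holds because its graph is an induced subgraph of $G$. It is preserved in case (a) because $\cG$ is hereditary, and in case (b) by the definition of $\cV$. So $x_{w_t}\in\cV(\phi_t,R_t,w_t)$, and the search is well defined. In particular, \emph{$w_t$ is pinned by $(\phi_t,R_t)$ in every step that is not a forging step}.

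\begin{lemma}\label{lem:few}
For any $U$ and $w_1,\dots,w_m$, the probability that there are at least $k$ forging steps is at most $2^{-kh}$.
\end{lemma}

\begin{proof}
Consider the map $\phi:S\to\bit^U$ right after the $k$-th forging step. It determines the $k$ random choices made so far, so each possible map occurs with probability at most $L^{-k}$. There are at most $n^k$ choices for $S$. Given $S$, the map is determined by the forged graph on $U\cup S$. This graph is in $\cG$ and has $2k$ vertices, so there are at most $2^{2kh}$ choices for it. The total probability is at most $2^{3kh}L^{-k}=2^{-kh}$.
\end{proof}

The next lemma shows that the output also pins vertices that the construction has never seen.

\begin{lemma}\label{lem:pin}
Let $P\supseteq U$ be a set of $N\ge 2(k+m)$ vertices, and let $w_1,\dots,w_m,v$ be uniformly random distinct vertices of $P\setminus U$. Then $v$ is unpinned by the output of Construction~\ref{con:forge} with probability at most $1/24$.
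\end{lemma}

\begin{proof}
The \emph{record} of a run is the list of triples $(t,w_t,r)$ over its forging steps. A record with $j$ triples is determined by $j$ indices, $j$ vertices, and a graph of $\cG$ on $k+j$ given vertices. So, over all possible runs with this $U$, the number of records with fewer than $k$ triples is at most
\[
\sum_{j<k}n^{2j}\,2^{(k+j)h}\le 2^{kh}\sum_{j<k}2^{3jh}\le 2^{4kh}.
\]

Fix one such record $\tau$, independently of the actual run. It determines maps $\phi^\tau_t$ with domains $S^\tau_t$ for all $t$. Call step $t$ \emph{poor for $\tau$} if all of the following hold:
\begin{itemize}
\item $t$ is not a forging step of $\tau$;
\item $S^\tau_t\cap R_t=\emptyset$;
\item at least $N/100$ vertices of $P\setminus(U\cup S^\tau_t\cup R_t)$ are unpinned by $(\phi^\tau_t,R_t)$.
\end{itemize}
Call a poor step \emph{exposed} if $w_t$ is one of these unpinned vertices.

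Reveal $w_1,w_2,\dots$ in increasing order. Since $\tau$ is fixed, $w_1,\dots,w_{t-1}$ determine whether step $t$ is poor, and which vertices are unpinned. Given them, $w_t$ is uniform in $P\setminus(U\cup R_t)$. So each poor step is exposed with conditional probability at least $1/100$. Hence the probability that at least $500kh$ steps are poor for $\tau$ and none is exposed is at most $0.99^{500kh}\le 2^{-5kh}$. By a union bound, with probability at least $1-2^{-kh}$ this happens for no $\tau$.

By Lemma~\ref{lem:few}, with probability at least $1-2^{-kh}$ the actual record is among those counted. No step is exposed for the actual record, since $w_t$ is pinned in every non-forging step. Therefore, except with probability $2^{1-kh}\le 2/n\le 1/100$, fewer than $k+500kh\le m/100$ steps are forging steps or are poor for the actual record. In that case the output comes from such a step with probability at most $1/100$.

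Suppose the output comes from any other step $t$. In the actual run $S_t\cap R_t=\emptyset$, so fewer than $N/100$ vertices of $P\setminus(U\cup S_t\cup R_t)$ are unpinned. Given the whole run, $v$ is uniform in a subset of this set of size $N-k-m\ge N/2$. So $v$ is unpinned with probability at most $2/100$. The total is at most $4/100<1/24$.
\end{proof}

\begin{construction}[Predicting one pair]\label{con:pred}
The input is two vertices $u\ne v$, a set $Z$ of $k-1+m$ other vertices, and all of $G[Z\cup\{u,v\}]$ except the pair $uv$.
\begin{enumerate}
\item Order $Z$ at random. Let $U$ consist of $u$ and the first $k-1$ vertices, and call the others $w_1,\dots,w_m$.
\item Run Construction~\ref{con:forge} to get a context $(\phi,R)$. The coordinates of $\bit^U$ are ordered by vertex names, so that $u$ plays no special role.
\item Let $r^0,r^1$ be the two rows that agree with $x_v$ on $U\setminus\{u\}$, where $r^\beta$ has the bit $\beta$ at $u$. Let $\cV=\cV(\phi,R,v)$.
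\begin{enumerate}
\item If exactly one $r^\beta$ is in $\cV$, output $\beta$.
\item If both are in $\cV$ and their component has fewer than $L$ elements, orient the component by Lemma~\ref{lem:orient}. Output the $\beta$ for which the edge $r^0r^1$ points to $r^\beta$.
\item Otherwise output $0$.
\end{enumerate}
\end{enumerate}
\end{construction}

Membership in $\cV$ does not depend on the true row of $v$, so the construction never needs the pair $uv$. It runs in time $L\cdot\poly(n)$ with the oracle. We say that it \emph{errs} if its output is not the adjacency bit of $uv$.

Lemma~\ref{lem:pin} only gives a constant failure probability. We next show that this failure cannot be concentrated on more than a few choices of $u$. The second-moment step is the sampling argument used in direct product decoding \cite{IJKW}.

\begin{lemma}\label{lem:pred}
Let $P$ be a set of $N\ge2(k+m)$ vertices. At least half of the vertices $v\in P$ have the following property. For all but $168hN/k$ vertices $u\in P\setminus\{v\}$, Construction~\ref{con:pred} errs with probability at most $1/3$ when $Z$ is a uniformly random $(k-1+m)$-subset of $P\setminus\{u,v\}$.
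\end{lemma}

\begin{proof}
Choose $v$ and $u$ uniformly as well. Given $U$, the vertices $w_1,\dots,w_m,v$ are distributed as in Lemma~\ref{lem:pin}. By Markov's inequality, at least half of the $v\in P$ satisfy $\Pr[v\text{ is unpinned}\mid v]\le 1/12$. Fix such a $v$. Now $U$ is a uniform $k$-subset of $P\setminus\{v\}$, and given $U$ and the context, $u$ is uniform in $U$.

First we bound the errors made when $v$ is unpinned. Let $g(U)=\Pr[v\text{ is unpinned}\mid U]$, and let $B$ be the set of vertices $a\in P\setminus\{v\}$ with $\E[g(U)\mid a\in U]\ge1/6$. This conditional expectation equals $\Pr[v\text{ is unpinned}\mid u=a]$. The variable $X=|U\cap B|$ is hypergeometric, with mean $\mu=k|B|/(N-1)$ and variance at most $\mu$. Thus
\[
\frac{\mu}{6}\le\E[g(U)X]\le\mu\,\E[g(U)]+\E|X-\mu|\le\frac{\mu}{12}+\sqrt{\mu}.
\]
So $\mu\le144$ and $|B|\le144N/k$.

Next suppose that $v$ is pinned. Then the construction errs only if the hypercube edge at $x_v$ in direction $u$ lies in the component of $x_v$ and points away from $x_v$. The orientation is determined by $U$, the context and $v$. Since $x_v$ has out-degree at most $\log L=4h$, we get $\Pr[v\text{ is pinned and the construction errs}]\le 4h/k$. By Markov's inequality, this event has conditional probability at least $1/6$ for at most $24hN/k$ values of $u$.

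Every other $u\notin B$ has error probability at most $1/6+1/6$. The number of exceptions is at most $(144+24h)N/k\le168hN/k$.
\end{proof}

\subsection{The protocol}

We use the parameters
\[
T=\lfloor\log n\rfloor+1,\qquad \rho=\lceil400\ln n\rceil,\qquad q=\frac{1}{3T\rho},\qquad s=\frac{4\cdot10^8h^2}{q}=O(h^2\log^2n).
\]
We have not tried to optimize the constants. Let $\sigma$ be the map of Theorem~\ref{thm:bch} for this $s$, and let $F$ be a fingerprint matrix. For $v\in A\subseteq[n]$, let $x_v^A\in\F_2^n$ be the indicator vector of $N(v)\cap A$. The \emph{checksum of $v$ on $A$} is the pair $(\sigma(x_v^A),Fx_v^A)$.

The following procedure recovers $G[A]$ from the checksums and the pairs that touch a random subset of $A$.

\begin{construction}[Gluing]\label{con:glue}
The input is a pair of sets $W\subseteq A$, a number $p\in\{1/3,1/2\}$, the adjacency of all pairs in $A$ with an endpoint in $W$, and the checksums on $A$ of all $v\in A$.
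\begin{enumerate}
\item Choose sets $Z_{i,j}\subseteq W$ for $i\in[T]$ and $j\in[\rho]$ as follows. Let $p'=1-(1-q)^{T\rho}\le1/3$. Each $w\in W$ is \emph{active} with probability $p'/p$. An active vertex joins each $Z_{i,j}$ independently with probability $q$, conditioned on joining at least one. Other vertices join none.
\item Let $P_1=A$. For $i=1,\dots,T$, let $N=|P_i|$, $k=\lfloor qN/(10^6h)\rfloor$ and $m=60000kh$, and do the following for each $v\in P_i$.
\begin{enumerate}
\item Form a guess $y_v$ for $x_v^A$, with zeros at $v$ and outside $A$. For $u\in A\setminus P_i$, copy the bit from the row already recovered for $u$. For $u\in P_i\setminus\{v\}$, take the majority of $\rho$ votes. Vote $j$ is the output of Construction~\ref{con:pred} on $u$, $v$ and a random $(k-1+m)$-subset of $(Z_{i,j}\cap P_i)\setminus\{u,v\}$. If $k=0$ or this set is too small, the vote is $0$.
\item Look for $e$ of weight at most $s$ with $\sigma(e)=\sigma(x_v^A)+\sigma(y_v)$. If it exists and $F(y_v+e)=Fx_v^A$, take $y_v+e$ as the recovered row of $v$.
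\end{enumerate}
Let $P_{i+1}$ be the set of $v\in P_i$ whose row was not recovered.
\item If $P_{T+1}=\emptyset$, output the recovered rows. Otherwise fail.
\end{enumerate}
\end{construction}

Every pair that Construction~\ref{con:pred} reads has an endpoint in $W$, so the votes can be computed. We deliberately treat the vertices of $W$ like all others, although their rows are known from the start. This keeps $P_i$ independent of the later samples.

In the \emph{ideal} version of the construction, the test $F(y_v+e)=Fx_v^A$ is replaced by $y_v+e=x_v^A$. Then the row of $v$ is recovered exactly when $y_v$ has at most $s$ wrong bits, and it is always correct.

\begin{lemma}\label{lem:glue}
Fix $A$, and let $W$ contain each vertex of $A$ independently with probability $p$. The ideal version of Construction~\ref{con:glue} outputs $G[A]$ with probability at least $1-n^{-5}$.
\end{lemma}

\begin{proof}
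Averaged over $W$, each vertex of $A$ is active independently with probability $p'$. So the sets $Z_{i,j}$ are mutually independent, and each contains every vertex of $A$ independently with probability $q$. The set $P_i$ is determined by $G$ and by the samples and coins of the iterations before $i$. Condition on these. We show that $|P_{i+1}|\le|P_i|/2$ with probability at least $1-n^{-6}$. The lemma follows, because $2^T>n$ and $T\le n$.

If $k=0$, then $N<10^6h/q\le s$ and all rows are recovered. So let $k\ge1$. Then $qN\ge10^6$ and $k+m\le qN/16$, so Lemma~\ref{lem:pred} applies to $P_i$. Take $v$ in the half given by that lemma, and a vertex $u$ that is not an exception for $v$.

The size of $(Z_{i,j}\cap P_i)\setminus\{u,v\}$ is binomial with mean at least $qN/2$. By Chebyshev's inequality it is at least $qN/16$ with probability at least $0.99$. Given this, the set passed to Construction~\ref{con:pred} is a uniform $(k-1+m)$-subset of $P_i\setminus\{u,v\}$. So each vote is wrong with probability at most $1/3+0.01<0.4$. The $\rho$ votes are independent, so by Hoeffding's inequality at least half are wrong with probability at most $e^{-0.02\rho}\le n^{-8}$.

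Take a union bound over all such pairs. With probability at least $1-n^{-6}$, for half of the $v\in P_i$ the number of wrong bits in $y_v$ is at most
\[
\frac{168hN}{k}\le\frac{168h\cdot2\cdot10^6h}{q}\le s.
\]
All these rows are recovered.
\end{proof}

\begin{construction}[Protocol for a hereditary class]\label{con:main}
Let $J=\lceil\log n\rceil$. The public coins specify independent fingerprint matrices $F,F'$, the coins of the decoder, and an independent uniform position $\xi_v\in\{0,\dots,2^J-1\}$ for every vertex. For $0\le j<J$, the \emph{cells} of level $j$ are the sets $\{v:\lfloor\xi_v/2^j\rfloor=a\}$ for $0\le a<2^{J-j}$. For $c\in\{2,3,4\}$, a \emph{$c$-window} is the union of $c$ consecutive cells of one level.

\smallskip\noindent
Node $v$: broadcast $F'x_v^{[n]}$ and the checksum of $v$ on every window that contains $v$.

\smallskip\noindent
Decoder (run by every node):
\begin{enumerate}
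\item For each $2$-window $A$ of level $0$, recover each $x_v^A$ directly from $\sigma(x_v^A)$.
\item For $j=0,\dots,J-2$:
\begin{enumerate}
\item Recover the graph on each $3$-window of level $j$ by Construction~\ref{con:glue}, with $W$ the middle cell and $p=1/3$.
\item Recover the graph on each $4$-window of level $j$ by Construction~\ref{con:glue}, with $W$ the union of the two middle cells and $p=1/2$.
\end{enumerate}
\item Let $H$ be the graph recovered on the $4$-window $[n]$ of level $J-2$. Output $H$ if $H\in\cG$ and its rows match all the values $F'x_v^{[n]}$. Reject otherwise, and also if any earlier step fails or meets inconsistent data.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:cost}
Construction~\ref{con:main} has bandwidth $O(h^2\log^4n)$, and it runs in time $2^{4h}\poly(n)$ with the oracle.
\end{lemma}

\begin{proof}
A vertex lies in at most $2+3+4$ windows on each of the $J$ levels, and a checksum has $O(s\log n)$ bits. This gives $O(s\log^2n)$ bits. There are at most $6\cdot2^J\le12n$ windows, and each needs at most $T\rho n^2$ calls to Construction~\ref{con:pred}.
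\end{proof}

\begin{lemma}\label{lem:correct}
If $G\in\cG_n$, the decoder outputs $G$ with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
We first check that the inputs to each gluing are available. In a $3$-window, a pair that touches the middle cell lies in a $2$-window of the same level. In a $4$-window, a pair that touches one of the two middle cells lies in a $3$-window. Finally, every $2$-window of level $j+1$ is a $4$-window of level $j$.

A $2$-window of level $0$ contains each vertex with probability at most $2/n$. So it has more than $s$ vertices with probability at most $2^s/s!\le n^{-5}$. Otherwise Step 1 recovers it.

For any window $A$ in Step 2, consider the ideal gluing on correct inputs. Conditioned on the set $A$, its vertices have independent uniform positions in the corresponding interval. So $W$ is distributed as in Lemma~\ref{lem:glue}, and this gluing fails with probability at most $n^{-5}$.

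These ideal runs do not depend on $F$, and together they test at most $12n\cdot T\cdot n\le12n^3$ candidate rows. So with probability at least $1-12n^{-3}$, the matrix $F$ accepts no wrong candidate among them. If none of the bad events occurs, then by induction over the windows the real decoder coincides with the ideal runs, and $H=G$. The total failure probability is at most $12n\cdot n^{-5}+12n^{-3}\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cost} and~\ref{lem:correct} give the cost and the correctness for $G\in\cG$. The time bound holds on all inputs, because every search stops after $L$ elements. Suppose $G\notin\cG$. The decoder can only output a graph $H\in\cG$, and such an $H$ differs from $G$ in some row. Since $H$ does not depend on $F'$, it passes the last test with probability at most $n^{-6}$. The messages are linear, and $h$ is the only property of $\cG$ that they use.
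\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Clearly (3) implies (2), and (2) implies (1) by Remark~\ref{rem:bpp}. Assume (1). Choose a constant $c\ge1$ with $|\cG_j|\le j^{cj}$ for all $j$, and apply Theorem~\ref{thm:main} with $h=\lceil c\log n\rceil$. Then $2^{4h}=\poly(n)$. Answer the oracle calls with the recognition algorithm, amplified to error $2^{-n}$. This gives (3).
\end{proof}

\subsection{From one round to one pass}

\begin{proof}[Proof of Corollary~\ref{cor:stream}]
Store the positions and the matrices $F,F'$, which take $O(n\log n)$ bits, together with the $n$ messages of Construction~\ref{con:main}. Inserting or deleting an edge flips one bit in each of two rows. By linearity, the two messages can be updated without knowing the rest of the graph. At the end, run the decoder with fresh coins.
\end{proof}

The space bound refers to the pass. The final decoding may use polynomial space.

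\section{Optimal Reconstruction for Small Classes}\label{sec:small}

Let $\cG$ be a hereditary small class. By Theorems~\ref{thm:szz} and~\ref{thm:twins}, there is a constant $d$ such that every induced subgraph of $G\in\cG$ with at least two vertices has a pair of $d$-twins. We extend the twin-merging protocol of Kari et al.\ \cite{KMRS}, which treats the case $d=0$. Let $M$ be the adjacency matrix of $G$.

\begin{construction}[Protocol for a small class]\label{con:small}
Let $b$ be the least integer with $3^b\ge2n^4(2n+1)^d$. The public coins specify independent uniform vectors $z_w\in\F_3^b$ for $w\in[n]$.

\smallskip\noindent
Node $v$: broadcast $f_v=\sum_{w\in N(v)}z_w$.

\smallskip\noindent
Decoder: let $X=[n]$ and $a_w=z_w$ for all $w$. While $|X|\ge2$:
\begin{enumerate}
\item Consider all tuples $(u,v,\beta,e)$, where $u\ne v$ are in $X$, $\beta\in\bit$, and $e\in\{-1,0,1\}^{X\setminus\{u,v\}}$ has at most $d$ nonzero entries. Find the lexicographically first one with
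\begin{equation}\label{eq:test}
f_u-f_v=\beta(a_v-a_u)+\sum_{w\in X\setminus\{u,v\}}e_wa_w,
\end{equation}
and fail if there is none.
\item Store the relations $M_{uv}=\beta$ and $M_{uw}=M_{vw}+e_w$ for $w\in X\setminus\{u,v\}$.
\item Subtract $e_wa_u$ from $f_w$ for each $w\in X\setminus\{u,v\}$, and subtract $\beta a_u$ from $f_v$. Add $a_u$ to $a_v$, and remove $u$ from $X$.
\end{enumerate}
Finally, compute $M$ from the stored relations in reverse order.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The bandwidth is $O(b)=O(\log n)$. Each iteration examines at most $2n^2(2n+1)^d$ tuples, so the time is polynomial.

Call a tuple \emph{true} if the relations in Step 2 hold in $G$. A true tuple always exists, because $G[X]$ has a pair of $d$-twins. Consider the ideal run that always takes the first true tuple. Its choices depend only on $G$, and it outputs $M$. It maintains two invariants.
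\begin{itemize}
\item The vectors $a_w$ for $w\in X$ are sums of the $z$'s over fixed disjoint nonempty sets. So they are independent and uniform.
\item For every $w\in X$, we have $f_w=\sum_{w'\in X}M_{ww'}a_{w'}$.
\end{itemize}
The first is clear. For the second, if $w\ne u,v$ then $M_{wu}a_u+M_{wv}a_v=M_{wv}(a_u+a_v)+e_wa_u$. If $w=v$, then $M_{vv}=0$ and the term $\beta a_u$ is the only one that disappears.

By the second invariant, the left side of \eqref{eq:test} minus the right side equals
\[
(M_{uv}-\beta)(a_v-a_u)+\sum_{w\in X\setminus\{u,v\}}(M_{uw}-M_{vw}-e_w)a_w.
\]
For a true tuple this is $0$. For any other tuple, some coefficient lies in $\{\pm1,\pm2\}$ and is nonzero in $\F_3$. By the first invariant, the expression then vanishes with probability $3^{-b}$. The ideal run involves at most $2n^3(2n+1)^d$ tuples. So with probability at least $1-1/n$ no false tuple satisfies \eqref{eq:test}, and the decoder follows the ideal run.
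\end{proof}

\end{document}
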